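\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\lt}{\mathfrak t}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\PSp}{\mathbf{PSp}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Gtwo}{\mathbf G_2}
\newcommand{\Sym}{\mathrm S}
\newcommand{\A}{\mathsf A}
\newcommand{\D}{\mathsf D}
\newcommand{\Hur}{\mathcal H}
\newcommand{\Qu}{\mathcal Q_8}
\newcommand{\one}{\mathbf 1}
\newcommand{\rank}{\operatorname{rank}}
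\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Cayley groups by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemire, Popov and Reichstein determined which simple algebraic groups
are equivariantly birational, or stably so, to their Lie algebras. We
give a short self-contained proof of both classifications. Every group
that is not stably Cayley is excluded by one exact sequence of finite
abelian groups, which counts orbits in permutation bases. The groups
$\SL_3$ and $\Gtwo$ are handled on a single quadric surface.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Near its identity element, a Lie group with the action by conjugation
looks like its Lie algebra with the adjoint action. For an algebraic
group one may ask for such an identification by rational functions.
{\sc Cayley} found one for the orthogonal groups in 1846, and
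{\sc Luna} asked in 1975 whether there is one for $\SL_n$. The question
was settled for all simple groups by {\sc Lemire}, {\sc Popov}, and
{\sc Reichstein} \cite{LPR}. The purpose of this paper is to prove
their classification by elementary means.

\subsection{Definitions and notation}
The base field $k$ is algebraically closed of characteristic zero. Let
$G$ be a connected reductive group with Lie algebra $\g$. We write $T$
for a maximal torus, $\lt$ for its Lie algebra, $W$ for the Weyl group,
and $Y=\operatorname{Hom}(\Gm,T)$ for the cocharacter lattice. Simple
groups are allowed to have a finite center.

\begin{defn}[\cite{LPR}]
The group $G$ is \emph{Cayley} if there is a birational isomorphism
$G\dashrightarrow\g$ that carries conjugation to the adjoint action. It
is \emph{stably Cayley} if $G\times\Gm^d$ is Cayley for some
$d\geqslant0$.
\end{defn}

\subsection{The main theorem}
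The following statement contains Theorems 1.28 and 1.31 of \cite{LPR}.

\begin{thm}\label{main}
Let $G$ be a connected simple algebraic group.
\begin{enumerate}
\item[\rm(a)] $G$ is Cayley if and only if it is isomorphic to one of
\begin{equation}\label{list}
\SL_n\ (n\leqslant3),\qquad \SO_n\ (n\ne2,4),\qquad
\Symp_{2n},\qquad \PGL_n.
\end{equation}
\item[\rm(b)] $G$ is stably Cayley if and only if it is isomorphic to
$\Gtwo$ or to a group in \eqref{list}.
\item[\rm(c)] The group $\Gtwo\times\Gm$ is Cayley, and hence so is
$\Gtwo\times\Gm^2$.
\end{enumerate}
\end{thm}

In \cite{LPR}, part (c) is proved for $\Gtwo\times\Gm^2$. The sharper
form is due to {\sc B\"ohning}, {\sc von Bothmer}, and {\sc Tschinkel}
\cite[\S7]{BBT}.

\subsection{Earlier proofs and the present one}
The hard part of the theorem is the ``only if'' in (b). The proof in
\cite{LPR} takes the simply connected and adjoint groups from
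{\sc Cortella} and {\sc Kunyavski\u\i} \cite{CK}; see also
\cite{LB,LL}. It treats the intermediate groups by means of flasque and
coflasque resolutions, Tate--Shafarevich groups, and modular
representations. The later classifications \cite{BKLR,BK} quote these
results. For (a), the proof in \cite{LPR} also quotes a theorem of
{\sc Iskovskikh} \cite{Is}, which rests on the classification of
elementary links between rational surfaces.

None of these results is used here. If $G$ is stably Cayley, then
certain quotients of $Y$ have the form $P/Q$, where $P$ and $Q$ are
permutation lattices. Lemma~\ref{key} compares the orbits in the bases
of $P$ and $Q$. It rules out three kinds of lattices, by a determinant,
by three linear equations, and by a trace
(Section~\ref{sect.count}). Each group to be excluded leads to one of
the three by an explicit linear map (Section~\ref{sect.not}). The
remaining assertions are proved in Section~\ref{sect.yes}. Besides the
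structure theory of reductive groups and textbook facts on finite group
actions, we need only the factorization of birational maps of surfaces
into blow-ups.

The contribution of this paper is the counting argument, its use for
all Dynkin types, and the direct treatment of $\Gtwo$. The following
ingredients are borrowed.
\begin{itemize}
\item The reductions of Section~\ref{sect.prelim} are those of
\cite{LPR}, and the argument with units and divisors is classical
\cite{Vo}. Restricting to subgroups $(\Z/p)^2$ of $W$ and discarding
trivial pieces is the strategy of \cite{CK,LL,LPR,BKLR}. Our groups of
sign changes are like those in \cite[\S2]{BK}.
\item The conclusions of Propositions~\ref{cyc}, \ref{bicyc}, and
\ref{quat} are known. The first is {\sc Le Bruyn}'s theorem \cite{LB}.
The second follows from a theorem of {\sc Endo} on multinorm one tori;
see \cite[Theorem 1.1]{HKO}. The third falls under the computer-assisted
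classification in rank four by {\sc Hoshi} and {\sc Yamasaki}
\cite{HY}.
\item That $\SL_3$ is Cayley is due to {\sc Popov}. Projection of a
quadric from a fixed point is also the last step in
\cite[\S9.1]{LPR}.
\item {\sc Hassett}, {\sc Kresch}, and {\sc Tschinkel}
\cite[\S7.6]{HKT} reproved the theorem of {\sc Iskovskikh} with
equivariant Burnside groups, using curves fixed by the central
involution. Proposition~\ref{G2no} expresses their idea as a count of
connected components.
\end{itemize}

\section{\bf Preliminaries}\label{sect.prelim}

\subsection{From the group to its maximal torus}

\begin{lem}\label{torus}
A connected reductive group $G$ is Cayley if and only if $T$ and $\lt$
are birationally $W$-isomorphic.
\end{lem}

\begin{proof}
A birational $G$-isomorphism $G\dashrightarrow\g$ restricts to an
isomorphism $U\to U'$ of $G$-stable dense open subsets. The set $U$
meets $T$, because the conjugates of $T$ are dense in $G$. The fixed
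loci of $T$ in $G$ and $\g$ are $T$ and $\lt$. So we obtain a
$W$-isomorphism $U\cap T\to U'\cap\lt$.

For the converse, conjugation gives $G$-morphisms
\[
(G/T\times T)/W\longrightarrow G,\qquad
(G/T\times\lt)/W\longrightarrow\g.
\]
They are birational, since a general element lies in exactly one
maximal torus, respectively Cartan subalgebra. A birational
$W$-isomorphism $T\dashrightarrow\lt$ induces a birational
$G$-isomorphism between their sources.
\end{proof}

\subsection{From the torus to lattices}
Let $\Gamma$ be a finite group. A \emph{$\Gamma$-lattice} is a free
abelian group of finite rank with an action of $\Gamma$. It is a
\emph{permutation} lattice if $\Gamma$ permutes one of its bases.

\begin{defn}
A $\Gamma$-lattice $M$ is \emph{resolvable} if there is an exact
sequence
\begin{equation}\label{res}
0\longrightarrow Q\longrightarrow P\longrightarrow M\longrightarrow0
\end{equation}
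with permutation $\Gamma$-lattices $P$ and $Q$. (In the usual
terminology, the dual of $M$ is quasi-permutation.)
\end{defn}

\begin{prop}\label{reduce}
Let $G$ be stably Cayley, and let $\Gamma$ be a subgroup of $W$. Let
$Y\to M$ be a surjection of $\Gamma$-lattices whose kernel is fixed
pointwise by $\Gamma$. Then $M$ is resolvable.
\end{prop}

\begin{proof}
By Lemma~\ref{torus}, for some $d$ the varieties $T'=T\times\Gm^d$ and
$\lt'=\lt\oplus k^d$ share a $W$-stable dense open subset $U$. Both have
factorial coordinate rings. Taking divisors on $\lt'$ identifies
$\mathcal O(U)^*/k^*$ with the permutation lattice on the prime divisors
in $\lt'\setminus U$. Taking divisors on $T'$ maps it onto the
permutation lattice on the prime divisors in $T'\setminus U$, and the
kernel is the character lattice of $T'$. Dualizing, we get an exact
sequence
\[
0\longrightarrow Q\longrightarrow P\longrightarrow Y\oplus\Z^d
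\longrightarrow0
\]
with $P$ and $Q$ permutation and with trivial action on $\Z^d$.

The kernel of the composite surjection $P\to Y\oplus\Z^d\to M$ is an
extension of a trivial $\Gamma$-lattice by $Q$. It splits, because
$\mathrm H^1(\Gamma,Q)=0$ by Shapiro's lemma. So this kernel is a
permutation lattice.
\end{proof}

\section{\bf Counting orbits}\label{sect.count}

\subsection{The basic exact sequence}
As usual, $M^\Gamma$ denotes the invariants of $M$, and
$M_\Gamma=M/\sum_g(g-1)M$ denotes its coinvariants. Let $P$ be a
permutation lattice with a fixed permuted basis. Then $P_\Gamma$ is free
on the orbits $O$ of this basis, and $P^\Gamma$ is free on the orbit
sums. The sum over $O$ maps to $|O|$ times the corresponding generator
of $P_\Gamma$. Therefore
\[
\overline P:=P_\Gamma/P^\Gamma=\bigoplus_O\Z/|O|\Z.
\]

\begin{lem}\label{key}
If $M^\Gamma=0$, then \eqref{res} induces an exact sequence
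\begin{equation}\label{bar}
0\longrightarrow\overline Q\longrightarrow\overline P\longrightarrow
M_\Gamma\longrightarrow0.
\end{equation}
\end{lem}

\begin{proof}
We have $Q^\Gamma=P^\Gamma$, so $Q_\Gamma$ and $P_\Gamma$ are free
abelian groups of the same rank. The cokernel of
$Q_\Gamma\to P_\Gamma$ is $M_\Gamma$, which is finite as $M^\Gamma=0$.
Hence this map is injective. Now divide by $Q^\Gamma=P^\Gamma$.
\end{proof}

Suppose that $|\Gamma|=p^m$, with $p$ prime and $m\geqslant1$. Let $a_i$
be the number of orbits of size $p^i$ in the basis of $P$, minus the
same number for $Q$.

\begin{lem}\label{count}
Assume that $M^\Gamma=0$.
\begin{enumerate}
\item[\rm(a)] We have
\[
\sum a_i=0,\qquad \sum i\,a_i=\log_p|M_\Gamma|,\qquad
\sum p^ia_i=\rank M.
\]
\item[\rm(b)] Let $f\colon M\to V$ be a $\Gamma$-invariant homomorphism
onto an $\F_p$-vector space. If $f$ kills every vector with a
non-trivial stabilizer, then $\dim V\leqslant a_m$.
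\end{enumerate}
\end{lem}

\begin{proof}
(a) Compare the ranks of $Q^\Gamma$ and $P^\Gamma$, the orders in
\eqref{bar}, and the ranks in \eqref{res}.

(b) Let $P_0\subset\overline P$ and $Q_0\subset\overline Q$ be the
subgroups killed by $p^{m-1}$. Then $\overline P/P_0$ is an
$\F_p$-vector space with one basis vector for each free orbit, and the
same holds for $\overline Q/Q_0$. By \eqref{bar},
$Q_0=\overline Q\cap P_0$, so the second space embeds in the first.
Thus $\overline P/(\overline Q+P_0)$ has dimension $a_m$.

The group $P_0$ is generated by $p\overline P$ and the classes of the
basis vectors with non-trivial stabilizers. Hence the surjection
$\overline P\to M_\Gamma\to V$ kills $\overline Q+P_0$.
\end{proof}

\subsection{A cyclic group and its normalizer}
Let $\Sym_p$ permute the standard basis $(e_s)_{s\in\F_p}$ of $\Z^p$,
and let $\Z\A_{p-1}$ be the sublattice of vectors with coordinate sum
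zero.

\begin{prop}\label{cyc}
For a prime $p\geqslant5$, the $\Sym_p$-lattice $M=\Z\A_{p-1}$ is not
resolvable.
\end{prop}

\begin{proof}
Suppose that \eqref{res} exists. Let $\Gamma\subset\Sym_p$ be the group
of translations of $\F_p$; then $M^\Gamma=0$. The permutation
$\sigma\colon s\mapsto2s$ normalizes $\Gamma$, so it acts on
\eqref{bar}. Here $\overline P$ and $\overline Q$ are $\F_p$-vector
spaces, and $\sigma$ permutes their bases, which are the
$\Gamma$-orbits of size $p$. Therefore $\sigma$ has determinant $\pm1$
on $M_\Gamma$.

The $\Gamma$-orbit of $e_1-e_0$ generates $M$, so
$\dim M_\Gamma\leqslant1$. The invariant surjection
$y\mapsto\sum s\,y_s$ thus identifies $M_\Gamma$ with $\F_p$, and shows
that $\sigma$ acts by multiplication by $2$. But $2\ne\pm1$ in $\F_p$.
\end{proof}

\subsection{The group $(\Z/p)^2$}
Let $\Gamma=\F_p^2$. A sequence $c=(c_1,\dots,c_r)$ of non-zero linear
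forms on $\Gamma$ is \emph{admissible} in the following cases:
\begin{itemize}
\item $p$ is odd and the $c_i$ are not all proportional;
\item $p=2$ and all three non-zero forms occur.
\end{itemize}
Let $\zeta$ be a primitive $p$th root of unity, and put $R=\Z[\zeta]$
and $\pi=\zeta-1$, so that $R/\pi R=\F_p$. Let $g\in\Gamma$ act on $R^r$
by multiplying the $i$th coordinate by $\zeta^{c_i(g)}$. Set
\[
L(c)=\{z\in R^r\mid z_1+\dots+z_r\in\pi R\}.
\]
For $p=2$ this is the root lattice
$\Z\D_r=\{z\in\Z^r\mid\sum z_i\text{ is even}\}$, with $\Gamma$ acting
by sign changes.

\begin{prop}\label{bicyc}
If $c$ is admissible, then $L=L(c)$ is not resolvable.
\end{prop}

\begin{proof}
Clearly $L^\Gamma=0$ and $(g-1)L\subset\pi R^r$ for all $g$. Given $i$,
choose $j$ with $c_j$ not proportional to $c_i$, and then $g$ with
$c_i(g)=1$ and $c_j(g)=0$. For $x\in R$ we have $x(e_i-e_j)\in L$ and
\[
(g-1)\,x(e_i-e_j)=\pi x\,e_i.
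\]
Hence $L_\Gamma=L/\pi R^r$, which has order $p^{r-1}$.

If $L$ is resolvable, Lemma~\ref{count}(a) gives
\[
a_0+a_1+a_2=0,\qquad a_1+2a_2=r-1,\qquad a_0+pa_1+p^2a_2=r(p-1).
\]
The first and third equations yield $a_1+(p+1)a_2=r$. Subtracting the
second, we find
\[
(p-1)\,a_2=1.
\]
So $p=2$ and $a_2=1$.

Define $f\colon L\to\F_2^3$ as follows: for each of the three non-zero
forms, add modulo $2$ the coordinates $z_i$ for which $c_i$ is that
form. The map $f$ is $\Gamma$-invariant, and its image is the plane $V$
of vectors with sum zero. Exactly one non-zero form vanishes at a given
$g\ne0$. So if $g$ fixes $z$, then $f(z)\in V$ has at most one non-zero
coordinate, and therefore $f(z)=0$. Lemma~\ref{count}(b) gives
$2\leqslant a_2=1$, which is absurd.
\end{proof}

\subsection{The quaternion group}
Identify $\mathbb Q^4$ with the rational Hamilton quaternions by means
of the basis $1,\mathbf i,\mathbf j,\mathbf k$. The weight lattice of
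$\D_4$ is the Hurwitz order
\[
\Hur=\Z^4+\Z\cdot\tfrac12(1,1,1,1).
\]
The group $\Qu=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ acts by
left multiplication. Its generators $\mathbf i$ and $\mathbf j$ act as
signed permutations with two sign changes, so $\Qu\subset W(\D_4)$.

\begin{prop}\label{quat}
The $\Qu$-lattices $\Hur$ and $\Z\D_4$ are not resolvable.
\end{prop}

\begin{proof}
Right multiplication by $1+\mathbf i$ maps $\Hur$ into $\Z\D_4$, and
onto it because both have index $4$ in $\Hur$. So it suffices to treat
$M=\Hur$. No element $g\ne1$ of $\Qu$ fixes a non-zero vector of $M$.

Suppose that \eqref{res} exists. Every non-trivial subgroup of $\Qu$
contains $-1$. Hence the basis vectors of $P$ and $Q$ that are moved by
$-1$ are exactly those in free orbits, and
\[
8a_3=\rank M-\tr(-1\mid M)=8.
\]
On the other hand, $W(\D_4)$ acts trivially on
$V=\Hur/\Z\D_4\simeq\F_2^2$. Lemma~\ref{count}(b) gives
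$2\leqslant a_3=1$, again a contradiction.
\end{proof}

\section{\bf Groups that are not stably Cayley}\label{sect.not}

\begin{prop}\label{negative}
A connected simple group other than $\Gtwo$ and the groups
\eqref{list} is not stably Cayley.
\end{prop}

By Proposition~\ref{reduce}, it is enough to find a subgroup
$\Gamma\subset W$ and a $\Gamma$-surjection, with pointwise fixed
kernel, from $Y$ onto one of the lattices of Section~\ref{sect.count}.
We use the standard coordinates of \cite{Bou}. Recall that $Y$ lies
between the coroot and coweight lattices. The groups
$\Spin_5\simeq\Symp_4$ and $\PSp_4\simeq\SO_5$ are in \eqref{list}, as
are the adjoint groups of type $\mathsf B_n$ and the simply connected
groups of type $\mathsf C_n$. The remaining cases follow.

\subsection{Spinor groups}\label{spin}
For $\Spin_{2n}$ and $\Spin_{2n+1}$ with $n\geqslant3$, we have
$Y=\Z\D_n$ and $W\supset W(\D_n)$. If $n=4$, Proposition~\ref{quat}
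applies.

If $n\ne4$, there is an admissible sequence $c_1,\dots,c_n$ of forms on
$\F_2^2$ with sum zero. Indeed, take each non-zero form once if $n$ is
odd and twice if $n$ is even, and fill the even number of remaining
places with copies of one form. Then each element of $\F_2^2$ changes
an even number of signs. So $\F_2^2\subset W$ and $Y=L(c)$, and
Proposition~\ref{bicyc} applies.

\subsection{Type $\A_{n-1}$}
Let $G=\SL_n/\mu_d$ with $d\mid n$ and $d<n$, and put $e=n/d$. Then
\[
Y=\Bigl\{y\in\Z^n\Bigm|\sum y_i\in e\Z\Bigr\}\Big/\Z\cdot(1,\dots,1).
\]
Choose a prime $p\mid e$ and write $n=pr$.

If $r=1$, then $G=\SL_p$ and $Y\simeq\Z\A_{p-1}$. Either
$p\leqslant3$ and $G$ is in \eqref{list}, or Proposition~\ref{cyc}
applies. If $r=p=2$, then $G$ is either $\SL_4/\mu_2\simeq\SO_6$, which
is in \eqref{list}, or $\SL_4\simeq\Spin_6$, which was treated in
Subsection~\ref{spin}.

In all other cases there is an admissible sequence $c$ of length $r$.
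Index the basis of $\Z^n$ by the pairs $(i,s)$ with
$1\leqslant i\leqslant r$ and $s\in\F_p$. Embed $\Gamma=\F_p^2$ in
$\Sym_n$ by $g(i,s)=(i,s+c_i(g))$. The map
\[
\varphi\colon\Z^n\longrightarrow R^r,\qquad
e_{(i,s)}\longmapsto\zeta^se_i,
\]
is a $\Gamma$-surjection. Its kernel is spanned by the block sums
$\sum_se_{(i,s)}$, so it is fixed by $\Gamma$ and contains
$(1,\dots,1)$.

The coordinate sums of $y$ and $\varphi(y)$ agree in $R/\pi R=\F_p$, so
$\varphi$ induces a map $Y\to L(c)$. This map is surjective. Indeed, a
preimage in $\Z^n$ of an element of $L(c)$ has coordinate sum divisible
by $p$, and subtracting a multiple of a block sum makes this sum zero.
Proposition~\ref{bicyc} applies.

\subsection{Type $\mathsf C_n$}
For $\PSp_{2n}$ with $n\geqslant3$, we have
$Y=\Z^n+\Z\cdot\frac12(1,\dots,1)$. The map
\[
y\longmapsto(y_1+y_2,\ y_1-y_2,\ 2y_3)
\]
sends $Y$ onto $\Z\D_3$. The reflections in $e_1+e_2$, $e_1-e_2$, and
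$e_3$ lie in $W$ and fix the kernel. Each changes the sign of the
corresponding coordinate of the image and fixes the other two. Their
even products form a group $\F_2^2$, for which $\Z\D_3=L(c)$ with three
distinct forms. Proposition~\ref{bicyc} applies.

\subsection{Type $\D_n$}
Let $n\geqslant4$. The lattices $Y=\Z\D_n$ and $Y=\Z^n$ belong to
$\Spin_{2n}$ and $\SO_{2n}$. Any other $Y$ contains a vector with
coordinates in $\frac12+\Z$.

If $n\geqslant5$, then projection to the first four coordinates maps
such a $Y$ onto $\Hur$. Its kernel is fixed by $W(\D_4)$, so
Proposition~\ref{quat} applies. If $n=4$, then either $Y=\Hur$ and the
same proposition applies, or $Y$ has index $2$ in $\Hur$ and
$G\simeq\SO_8$ by triality.

\subsection{Types $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$,
$\mathsf E_8$}
For $\mathsf F_4$ we have $Y=\Z\D_4$ and $W\supset W(\D_4)$, so
Proposition~\ref{quat} applies.

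For $\mathsf E_n$, identify roots with coroots. The simple roots
$\alpha_2,\alpha_3,\alpha_4,\alpha_5$ generate a subsystem $\D_4$.
Project $Y$ orthogonally to its span. The kernel is fixed by $W(\D_4)$,
and the image lies between $\Z\D_4$ and $\Hur$. The roots $\alpha_1$ and
$\alpha_6$ project to the negatives of the fundamental weights of
$\D_4$ at the end nodes $\alpha_3$ and $\alpha_5$. These two weights
generate $\Hur/\Z\D_4$. So the image is $\Hur$, and
Proposition~\ref{quat} applies once more.

This proves Proposition~\ref{negative}.\qed

\section{\bf The remaining groups}\label{sect.yes}

\subsection{The classical maps}\label{classical}
Let $g\mapsto g^*$ be the adjoint involution of a non-degenerate
symmetric or alternating form. The birational involution
$g\mapsto(1-g)(1+g)^{-1}$ of the space of matrices commutes with
conjugation, exchanges $1$ and $0$, and exchanges the conditions
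$g^*g=1$ and $g^*=-g$. Hence $\SO_n$ and $\Symp_{2n}$ are Cayley,
including $\SL_2=\Symp_2$. For $\PGL_n$, use the map $x\mapsto[1+x]$ on
traceless matrices, whose inverse is $[g]\mapsto ng/\tr g-1$.

\subsection{A quadric surface and the group $\SL_3$}
The groups $\SL_3\subset\Gtwo$ have the common maximal torus and Cartan
subalgebra
\[
T=\{x\in\Gm^3\mid x_1x_2x_3=1\},\qquad
\lt=\{y\in k^3\mid y_1+y_2+y_3=0\}.
\]
The Weyl group of $\SL_3$ is $\Sym_3$, which permutes the coordinates.
That of $\Gtwo$ is $W=\Sym_3\times\langle\theta\rangle$, where
$\theta(x)=x^{-1}$ and $\theta(y)=-y$.

Substitute $x_i=(v_i+1)/(v_i-1)$. The equation of $T$ becomes
$\prod(v_i+1)=\prod(v_i-1)$. Thus $T$ is birationally $W$-isomorphic to
the smooth quadric
\[
F=\{v\in k^3\mid q(v)=-1\},\qquad q(v)=v_1v_2+v_2v_3+v_3v_1,
\]
on which $\Sym_3$ permutes the coordinates and $\theta(v)=-v$. Put
$\one=(1,1,1)$.

\begin{prop}\label{SL3}
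The group $\SL_3$ is Cayley.
\end{prop}

\begin{proof}
If $3s^2=-1$, then $s\one$ is a point of $F$ fixed by $\Sym_3$.
Projection from it, $v\mapsto[v-s\one]$, is a birational
$\Sym_3$-isomorphism $F\dashrightarrow\bbP(k^3)$. The map
$y\mapsto[\one+y]$ is an equivariant open embedding of $\lt$ in
$\bbP(k^3)$. Now apply Lemma~\ref{torus}.
\end{proof}

\subsection{The group $\Gtwo$}

\begin{prop}\label{G2no}
The group $\Gtwo$ is not Cayley.
\end{prop}

\begin{proof}
Let $Z$ be a smooth projective surface with a faithful action of $W$.
The fixed locus $Z^\theta$ is smooth, and $W$ permutes its components.
Let $\nu(Z)$ be the number of $W$-stable components. We claim that
$\nu$ is invariant under birational $W$-isomorphisms.

Every such map is a composition of blow-ups of $W$-orbits and their
inverses. This is the usual factorization theorem \cite[V.5]{Ha}, whose
proof is equivariant because the set of indeterminacy points is
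$W$-stable at each step. So let $Z'\to Z$ be the blow-up of an orbit
$O$. The components of $Z^\theta$ not contained in $O$ correspond
equivariantly to the components of $(Z')^\theta$ not lying over $O$. A
$W$-stable component contained in $O$, or lying over $O$, can exist only
if $O$ is a single point $z$.

In that case $W$ acts faithfully on the tangent plane at $z$. Since $W$
is not abelian, this representation is irreducible, so the central
involution $\theta$ acts as $-1$. Hence $z$ is a component of
$Z^\theta$, and the exceptional curve is a component of $(Z')^\theta$.
Each contributes $1$, and the claim follows.

On the completion $\bbP(k\oplus\lt)$ of $\lt$, the fixed locus of
$\theta$ consists of the origin and the line at infinity, so $\nu=2$. On
the completion $\{q(v)+v_0^2=0\}\subset\bbP^3$ of $F$, it is the smooth
conic at infinity, so $\nu=1$. By Lemma~\ref{torus}, $\Gtwo$ is not
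Cayley.
\end{proof}

\begin{prop}\label{G2yes}
The group $\Gtwo\times\Gm$ is Cayley.
\end{prop}

\begin{proof}
By Lemma~\ref{torus}, it suffices to construct birational
$W$-isomorphisms
\[
F\times\bbA^1\dashrightarrow F\times\bbP(\lt)\dashrightarrow
\lt\times\bbA^1,
\]
where $W$ acts trivially on $\bbA^1$. Squares of vectors are taken
coordinatewise.

\emph{Step} 1. Let $\pr\colon k^3\to\lt$ be the projection along $\one$.
The maps
\[
A(v)=\pr(v),\qquad B(v)=(v_1+v_2+v_3)\pr(v^2)
\]
are $W$-equivariant. For general $v\in F$ the vectors $\one,v,v^2$ are
independent (Vandermonde), so $A(v),B(v)$ is a basis of $\lt$. Hence
$(v,\lambda)\mapsto(v,[A(v)+\lambda B(v)])$ is the first isomorphism.

\emph{Step} 2. For general $[y]\in\bbP(\lt)$, put
\[
u=\frac{q(y)}{y_1y_2y_3}\,y,\qquad
w=(u_2u_3,\,u_3u_1,\,u_1u_2)=q(u)\one+u^2.
\]
These vectors depend only on $[y]$, and do so $\Sym_3$-equivariantly.
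The vectors $\one,u,w$ form a basis of $k^3$, again by Vandermonde, and
\[
q(w)=u_1u_2u_3(u_1+u_2+u_3)=0.
\]
Write $v=\alpha\one+\beta u+\gamma w$. The rational functions
$\alpha,\beta,\gamma$ on $F\times\bbP(\lt)$ are $\Sym_3$-invariant and
change sign under $\theta$.

Since $q(w)=0$, the equation $q(v)=-1$ is linear in $\gamma$. The
coefficient of $\gamma$ is not identically zero, as it contains the term
$2q(u)\alpha$. So $(v,[y])\mapsto([y],\alpha,\beta)$ is birational onto
$\bbP(\lt)\times\bbA^2$. Consequently
\[
(v,[y])\longmapsto(\alpha u,\ \beta/\alpha)\in\lt\times\bbA^1
\]
is birational, and it is $W$-equivariant.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The groups \eqref{list} are Cayley by Subsection~\ref{classical} and
Proposition~\ref{SL3}. Proposition~\ref{G2yes} gives (c), since a
product of Cayley groups is Cayley; in particular, $\Gtwo$ is stably
Cayley. Proposition~\ref{negative} now gives (b). Part (a) follows from
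(b) and Proposition~\ref{G2no}.\qed

\end{document}
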